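\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SBV}{\operatorname{SBV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ha}{\mathcal{H}^1}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks[2]

\begin{document}

\title[A sharp length bound for Mumford-Shah minimizers]{A sharp lower bound on the length of the jump set of Mumford-Shah minimizers in 2d, up to three quarters of the distance to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Lellis and Focardi conjectured that the jump set of a planar Mumford-Shah minimizer has length at least $r$ in every disk of radius $r$ that is centered on the jump set and contained in the domain. We prove this sharp inequality for all radii up to three quarters of the distance to the boundary. For the remaining radii we obtain the bound $\frac34 r$, in place of the earlier explicit bound $2^{-23}\pi r$. The proof moves an isolated part of the jump set by conformal automorphisms of a surrounding disk and applies a boundary Schwarz lemma to the interaction energy. It uses neither blowups nor $\varepsilon$-regularity.
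\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the optimal constant in the density lower bound for the jump set $J_u$ of minimizers of the Mumford-Shah functional
\begin{align}
\label{MS}
E_{MS}[u]:=\int_{\Omega}|\nabla u|^2\,dx+\Ha(J_u),
\end{align}
where $\Omega\subset\mathbb{R}^2$ is open and $u$ is a special function of bounded variation. The functional comes from image segmentation \cite{MumfordShah}. In the variational theory of brittle fracture \cite{FrancfortMarigo} it describes antiplane shear, with $J_u$ playing the role of the crack. We refer to \cite{AmbrosioFuscoPallara,DeLellisFocardiBook} for the general theory.

Let $K$ denote the closure of $J_u$ in $\Omega$. By the work of De~Giorgi, Carriero, and Leaci \cite{DeGiorgiCarrieroLeaci} (see also \cite{DalMasoMorelSolimini,BucurLuckhaus}), there is a constant $\theta>0$ such that every minimizer satisfies
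\begin{align}
\label{Ahlfors}
\Ha(J_u\cap B_r(x_0))\geq\theta r
\qquad\text{for all }x_0\in K\text{ and }0<r<\dist(x_0,\partial\Omega).
\end{align}
This estimate underlies both the existence of minimizers with closed jump set and their regularity theory. The \emph{crack-tip}, given in polar coordinates by
\begin{align}
\label{CrackTip}
u(r,\varphi)=\sqrt{2r/\pi}\,\cos\tfrac{\varphi}{2},\qquad 0<\varphi<2\pi,
\end{align}
is a minimizer by a theorem of Bonnet and David \cite{BonnetDavid} (see also \cite{DeangelisDeLellisFocardi}). Its jump set is a half-line, so $\theta\leq 1$. De~Lellis and Focardi \cite{DeLellisFocardi} proved \eqref{Ahlfors} with $\theta=2^{-23}\pi$ and conjectured that it holds with $\theta=1$.

Our main result is the estimate
\begin{align}
\label{MainIntro}
\Ha(J_u\cap B_r(x_0))\geq\min\Big\{r,\ \frac34\dist(x_0,\partial\Omega)\Big\}
\qquad\text{for all }x_0\in K\text{ and }r>0.
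\end{align}
It establishes the conjectured inequality for $r\leq\frac34\dist(x_0,\partial\Omega)$, and it gives \eqref{Ahlfors} with $\theta=\frac34$. We do not decide whether the constant $1$ remains valid for the last quarter of the radii.

De~Lellis and Focardi also showed that the total energy in $B_r(x_0)$ is at least $r$, and conjectured the sharp bound $2r$. That conjecture was proved by Fischer \cite{Fischer}, building on work of David and L\'eger \cite{DavidLeger}. He sorts the circles around $x_0$ by their number of intersections with $J_u$. On circles without intersections, he combines a comparison with the harmonic extension and the dilation identity \eqref{Dilation} below. We follow the same circle-by-circle scheme and use the same identity. For a bound on the length alone, however, a circle that misses $K$ cannot be compensated by Dirichlet energy. The main task is therefore to show that such a circle cannot enclose a short piece of $K$.

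The Mumford-Shah conjecture on the local structure of $K$ was recently proved by Deangelis \cite{Deangelis}; see also \cite{OpenAI}. Deangelis excludes compact pieces of the jump set of a global minimizer by a second variation with respect to translations. The resulting classification of global minimizers, combined with compactness and the $\varepsilon$-regularity theorems in \cite{DeLellisFocardiBook}, implies $\Ha(J_u\cap B_r(x_0))\geq r$ once $r/\dist(x_0,\partial\Omega)$ is below an unspecified constant. It gives no value for this constant, and hence none for $\theta$. We share with \cite{Deangelis} the idea of moving an isolated piece of $K$ while the rest stays fixed. We use finite M\"obius transformations instead of infinitesimal translations, and we compute the effect of the boundary exactly. Our proof does not depend on \cite{Deangelis,OpenAI}.

\medskip
{\bf Notation.}
We identify $\mathbb{R}^2$ with $\mathbb{C}$ and write $B_r:=B_r(0)$. On a circle, $\partial_\nu$ and $\partial_\tau$ are the outward normal and the tangential derivative. For $u\in\SBV_{loc}(\Omega)$, the symbol $\nabla u$ always stands for the absolutely continuous part of the derivative. We call $u$ a \emph{minimizer} if, for every open $\Omega'\Subset\Omega$, its energy in $\Omega'$ is finite and does not exceed that of any $v\in\SBV_{loc}(\Omega)$ with $\{u\neq v\}\Subset\Omega'$.

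We use the following standard facts about minimizers \cite{DeGiorgiCarrieroLeaci,AmbrosioFuscoPallara}. The set $K=\Omega\cap\overline{J_u}$ satisfies $\Ha(K\setminus J_u)=0$, and is thus countably rectifiable. It has positive length in every open set that it meets, and $u$ is harmonic in $\Omega\setminus K$. Finally, comparison with $u+\varepsilon v$ gives
\begin{align}
\label{Outer}
\int_\Omega\nabla u\cdot\nabla v\,dx=0
\end{align}
for all compactly supported $v\in\SBV(\Omega)$ with $\nabla v\in L^2$ and $J_v\subset K$. In particular, $\nabla u$ is divergence-free in the sense of distributions.

\section{Main Results}

Our first theorem is the length bound. It is equivalent to \eqref{MainIntro}.

\begin{theorem}[Sharp lower bound for the length]
\label{TheoremLength}
Let $\Omega\subset\mathbb{R}^2$ be open, let $u$ be a minimizer of \eqref{MS}, and let $x_0\in K$. Then
\begin{align*}
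\Ha(J_u\cap B_r(x_0))\geq r\qquad\text{for all }0<r\leq\tfrac34\dist(x_0,\partial\Omega).
\end{align*}
In particular, \eqref{Ahlfors} holds with $\theta=\frac34$.
\end{theorem}

We deduce it from a criterion under which a circle that avoids $K$ encloses no part of $K$. The criterion involves no smallness assumption on the energy, and no assumption on the jump set outside the circle.

\begin{theorem}[Circles avoiding the jump set]
\label{TheoremCircles}
Let $u$ be a minimizer of \eqref{MS}, let $\overline{B_r(x_0)}\subset\Omega$, and suppose that $K\cap\partial B_r(x_0)=\emptyset$. Assume one of the following:
\begin{itemize}
\item[i)] $r<\rho_*\dist(x_0,\partial\Omega)$, where $\rho_*:=\sqrt{\frac{4-\pi}{3\pi-4}}=0.397\ldots$;
\item[ii)] $r<\frac35\dist(x_0,\partial\Omega)$ and
\begin{align}
\label{Moment}
\int_{K\cap B_r(x_0)}\Big(1-\frac{|x-x_0|^2}{r^2}\Big)\,d\Ha\geq\frac{13}{20}\,\Ha(K\cap B_r(x_0)).
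\end{align}
\end{itemize}
Then $K\cap B_r(x_0)=\emptyset$.
\end{theorem}

A diameter of the disk satisfies \eqref{Moment} with the constant $\frac23$. A covering argument will produce disks for which the constant is nearly as good.

\begin{remark}
If $B_R(y)\subset\Omega$ and $\ell:=\Ha(J_u\cap B_R(y))<\frac34R$, then $u$ is harmonic in $B_{R-4\ell/3}(y)$. Indeed, Theorem~\ref{TheoremLength} gives $\ell\geq\frac34(R-|x-y|)$ for each $x\in K\cap B_R(y)$. Translates of the crack-tip \eqref{CrackTip} show that the factor $\frac43$ cannot be replaced by a number smaller than $1$.
\end{remark}

\section{Moving an isolated piece of the jump set}
\label{SectionCompetitors}

Throughout this section, $u$ is a minimizer and $\rho\in(0,1)$ is such that
\begin{align}
\label{Setting}
K\cap\partial B_1=\emptyset,\qquad\overline{B_{1/\rho}}\subset\Omega.
\end{align}
We set $q:=\rho^2$, $K_0:=K\cap B_1$, and $L:=\Ha(K_0)$.

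The function $u$ is harmonic in an annulus around $\partial B_1$, and its flux through $\partial B_1$ vanishes by \eqref{Outer}. In this annulus we may therefore write
\begin{align*}
u=\Re(f+g),\qquad f(z)=\sum_{n\geq0}f_nz^n,\qquad g(z)=\sum_{n\geq1}g_nz^{-n},
\end{align*}
with exponentially decaying coefficients. Let $\phi$ be a conformal automorphism of $B_1$, regarded as a M\"obius transformation of the Riemann sphere. Then $g\circ\phi^{-1}$ is holomorphic near $\{|z|\geq1\}\cup\{\infty\}$, and its coefficient of $z^{-n}$ is
\begin{align}
\label{gnphi}
g_n(\phi):=\frac{1}{2\pi i\,n}\oint_{\partial B_1}g\,(\phi^n)'\,dz,\qquad n\geq1.
\end{align}
Here and below, $\phi^n$ is the $n$-th power of $\phi$. With $F_n:=f_n+q^n\overline{g_n}$, we define
\begin{align*}
I(\phi):=2\pi\sum_{n\geq1}n\Re\big(F_n\,g_n(\phi)\big),
\qquad
W(\phi):=2\pi\sum_{n\geq1}nq^n|g_n(\phi)|^2,
\end{align*}
as well as
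\begin{align*}
c_n:=2\pi n\Re(F_ng_n),\qquad y_n:=2\pi n|g_n|^2,\qquad G:=I(\id)=\sum_{n\geq1}c_n.
\end{align*}

\begin{proposition}
\label{PropositionMain}
Under the assumption \eqref{Setting}, we have
\begin{subequations}
\begin{align}
\label{GL}
G&\geq L,
\\
\label{Gy}
G&\geq\sum_{n\geq1}(1+q^n)y_n,
\\
\label{Slope}
2\sum_{n\geq1}nc_n&=L+\sum_{n\geq1}2nq^ny_n.
\end{align}
Moreover, every conformal automorphism $\phi$ of $B_1$ satisfies
\begin{align}
\label{Comparison}
2|I(\phi)|\leq2G+W(\phi)-W(\id)+\int_{K_0}\big(|\phi'|-1\big)\,d\Ha.
\end{align}
\end{subequations}
\end{proposition}

Let us first explain the meaning of these quantities. We split $u$ into the field generated by the jump across $K_0$ and a background field that is harmonic in $B_1$. We then transport the first part by $\phi$. The term $I(\phi)$ is its interaction with the background, $W(\phi)$ is the cost of restoring the boundary values on $\partial B_{1/\rho}$, and $G$ is the Dirichlet energy gained by the presence of $K_0$. If the boundary is far away, then \eqref{GL} and \eqref{Slope} say that $\sum nc_n$ is at most about $\frac12G$. On the other hand, \eqref{Comparison} for rotations and the Schwarz lemma will give $\sum nc_n\geq\frac2\pi G$. These two bounds are incompatible.

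\begin{proof}[Proof of Proposition~\ref{PropositionMain}]
\emph{Step 1: The field generated by $K_0$.}
Define $w:=u-\Re f$ in $B_1$ and $w:=\Re g$ outside $B_1$. Then $w\in\SBV_{loc}(\mathbb{C})$ has jump set $J_u\cap B_1$, is harmonic outside $K_0$ (including at infinity), and $\nabla w$ is divergence-free. Set $S:=\int_{\mathbb{C}}|\nabla w|^2\,dx<\infty$.

By conformal invariance, $w_\phi:=w\circ\phi^{-1}$ is harmonic outside $\phi(K_0)$, has Dirichlet energy $S$, and has a divergence-free gradient. Hence
\begin{align}
\label{Green}
\int_{B_r}\nabla w_\phi\cdot\nabla\zeta\,dx=\int_{\partial B_r}\zeta\,\partial_\nu w_\phi\,d\Ha
\qquad\text{for }r\geq1\text{ and }\zeta\in C^\infty(\overline{B_r}).
\end{align}
For $r\geq1$, let $h_{\phi,r}$ be the harmonic function in $B_r$ that agrees with $w_\phi$ on $\partial B_r$. Up to a constant, it equals $\Re\sum_{n\geq1}r^{-2n}\overline{g_n(\phi)}z^n$. By Parseval's identity and \eqref{Green},
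\begin{align}
\label{ThreeEnergies}
\begin{split}
\int_{\mathbb{C}\setminus B_r}|\nabla w_\phi|^2\,dx
&=\int_{B_r}|\nabla h_{\phi,r}|^2\,dx
=-\int_{B_r}\nabla w_\phi\cdot\nabla h_{\phi,r}\,dx
\\
&=\pi\sum_{n\geq1}nr^{-2n}|g_n(\phi)|^2.
\end{split}
\end{align}
Take $r=1$ and $\phi=\id$. The energy of $w$ outside $B_1$ then equals $\frac12\sum y_n$. By the Cauchy-Schwarz inequality, its energy inside $B_1$ is at least $\frac12\sum y_n$. Thus
\begin{align}
\label{Sy}
S\geq\sum_{n\geq1}y_n.
\end{align}

\emph{Step 2: The competitors.}
Write $B:=B_{1/\rho}$. Let $v_\phi:=w_\phi-h_{\phi,1/\rho}$ in $B$ and $v_\phi:=0$ outside $B$. This function is Lipschitz continuous outside $B_1$. Expanding the square and using \eqref{ThreeEnergies} with $r=1/\rho$, we get
\begin{align}
\label{SelfEnergy}
\int_B|\nabla v_\phi|^2\,dx=S+W(\phi).
\end{align}
The background field $U:=u-v_{\id}$ has jump set $J_u\setminus B_1$, and $\nabla U$ is divergence-free in $B$. Near $\overline{B_1}$ it equals $\Re\sum_{n\geq1}F_nz^n$ up to a constant.

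We now integrate by parts separately in $B_1$ and in $B\setminus B_1$. In $B_1$ we use that $U$ is smooth and $\nabla v_\phi$ is divergence-free. In $B\setminus B_1$ we use that $v_\phi$ is Lipschitz and vanishes on $\partial B$, and that $\nabla U$ is divergence-free. This gives
\begin{align}
\label{Interaction}
\int_B\nabla U\cdot\nabla v_\phi\,dx
=\int_{\partial B_1}\big(U\partial_\nu v_\phi-v_\phi\partial_\nu U\big)\,d\Ha
=-I(\phi).
\end{align}
For the last equality, note that $h_{\phi,1/\rho}$ does not contribute by Green's formula, and insert the expansions of $U$ and $w_\phi$.

Let $E$ denote the Mumford-Shah energy in a fixed open set $\Omega'$ with $\overline B\subset\Omega'\Subset\Omega$. By \eqref{SelfEnergy} and \eqref{Interaction},
\begin{align}
\label{EnergyCompetitor}
E[U\pm v_\phi]-E[U]=S+W(\phi)\mp2I(\phi)+\int_{K_0}|\phi'|\,d\Ha.
\end{align}

\emph{Step 3: Consequences of minimality.}
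Testing \eqref{Outer} with $v_{\id}$ and writing $u=U+v_{\id}$, we find
\begin{align}
\label{GS}
G=S+W(\id).
\end{align}
Together with \eqref{Sy} this proves \eqref{Gy}. By \eqref{EnergyCompetitor} and \eqref{GS} we have $E[u]-E[U]=L-G$. The functions $U$ and $U\pm v_\phi$ agree with $u$ outside $B$. The inequality $E[u]\leq E[U]$ is \eqref{GL}, and the inequalities $E[u]\leq E[U\pm v_\phi]$ give \eqref{Comparison}.

Finally, on $\partial B_1$ we have $|\partial_\tau u|^2-|\partial_\nu u|^2=-\Re\big[(zf'+zg')^2\big]$. Lemma~\ref{LemmaDilation} below therefore yields $L=4\pi\sum n^2\Re(f_ng_n)$. Substituting $f_n=F_n-q^n\overline{g_n}$, we obtain \eqref{Slope}.
\end{proof}

The identity used in the last step is due to David and L\'eger \cite{DavidLeger} and to Maddalena and Solimini \cite{MaddalenaSolimini}; see also \cite{DeLellisFocardi,Fischer}. It expresses stationarity under dilations that are cut off at a circle. We need only the following special case.

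\begin{lemma}
\label{LemmaDilation}
If $u$ is a minimizer, $\overline{B_r(x_0)}\subset\Omega$, and $K\cap\partial B_r(x_0)=\emptyset$, then
\begin{align}
\label{Dilation}
\int_{\partial B_r(x_0)}\big(|\partial_\tau u|^2-|\partial_\nu u|^2\big)\,d\Ha=\frac1r\Ha(K\cap B_r(x_0)).
\end{align}
\end{lemma}

The identity is usually stated for almost every radius. It extends to every circle avoiding $K$, because both sides are continuous in $r$ near such a circle.

\section{Proof of the sharp length bound}

We now derive Theorem~\ref{TheoremLength} from Theorem~\ref{TheoremCircles}, whose proof is postponed to Section~\ref{SectionCircles}.

\begin{proof}[Proof of Theorem~\ref{TheoremLength}]
Suppose that $r\leq\frac34\dist(x_0,\partial\Omega)$ and $\Ha(K\cap B_r(x_0))<r$. Since $x\mapsto|x-x_0|$ is $1$-Lipschitz, the set $Z$ of radii in $(0,r)$ whose circles around $x_0$ avoid $K$ is nonempty. For the same reason, $r_*:=\sup Z$ satisfies
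\begin{align*}
\Ha(K\cap B_{r_*}(x_0))\leq\Ha(K\cap B_r(x_0))-(r-r_*)<r_*.
\end{align*}
Choosing $r'\in Z$ close to $r_*$, we obtain a compact set $A:=K\cap B_{r'}(x_0)$ with $\Ha(A)<r'$.

Fix $0<\varepsilon\leq r'/400$ with $\Ha(A)+3\varepsilon<r'$ and apply Lemma~\ref{LemmaCovering} below. Let $B_s(c)$ be the disk of the covering that contains $x_0$. Since $2s<r'$, its closure lies in $B_{r'}(x_0)$. Its boundary avoids $A$, and therefore $K$. Furthermore,
\begin{align*}
\dist(c,\partial\Omega)>\tfrac43r'-s>\tfrac53s.
\end{align*}
As $x_0\in K\cap B_s(c)$, condition i) of Theorem~\ref{TheoremCircles} must fail for this disk. Hence $s\geq\frac13(r'-s)$, so that $s\geq r'/4$ and $\varepsilon\leq s/100$. By \eqref{CoveringEstimates},
\begin{align*}
\int_{K\cap B_s(c)}\Big(1-\frac{|x-c|^2}{s^2}\Big)\,d\Ha
\geq\frac43s-\varepsilon
\geq\frac{13}{20}(2s+\varepsilon)
\geq\frac{13}{20}\Ha(K\cap B_s(c)).
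\end{align*}
Thus $B_s(c)$ satisfies condition ii), which contradicts $x_0\in K\cap B_s(c)$.
\end{proof}

The covering is obtained by merging disks. Centering each merged disk at a barycenter goes back to Goodman and Goodman \cite{Goodman}; here we also keep track of second moments.

\begin{lemma}
\label{LemmaCovering}
Let $A\subset\mathbb{R}^2$ be compact and countably rectifiable with $\Ha(A)<\infty$, and let $\varepsilon>0$. Then $A$ is covered by finitely many open disks with pairwise disjoint closures and total diameter at most $\Ha(A)+3\varepsilon$, such that each of these disks $B_s(c)$ satisfies
\begin{align}
\label{CoveringEstimates}
\Ha(A\cap B_s(c))\leq2s+\varepsilon,
\qquad
\int_{A\cap B_s(c)}\Big(1-\frac{|x-c|^2}{s^2}\Big)\,d\Ha\geq\frac43s-\varepsilon.
\end{align}
\end{lemma}

\begin{proof}
By a \emph{weighted disk} we mean a disk $B_s(c)$ together with a measure $\mu$ on its closure that has mass $2s$, has barycenter $c$, and satisfies $\int|x-c|^2\,d\mu\leq\frac23s^3$. We use three constructions.

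First, let $\gamma\colon[0,\ell]\to\mathbb{R}^2$ be an injective arc parametrized by arclength, and let $c$ be its barycenter. Then $B_{\ell/2}(c)$ with the length measure of $\gamma$ is a weighted disk. Indeed, $|\gamma(\sigma)-c|\leq\frac1\ell\int_0^\ell|\sigma-\sigma'|\,d\sigma'\leq\frac\ell2$, and
\begin{align*}
\int_0^\ell|\gamma(\sigma)-c|^2\,d\sigma
=\frac1{2\ell}\int_0^\ell\!\!\int_0^\ell|\gamma(\sigma)-\gamma(\sigma')|^2\,d\sigma\,d\sigma'\leq\frac{\ell^3}{12}.
\end{align*}

Second, a weighted disk can be enlarged to any radius $s'>s$ by adding $2(s'-s)\delta_c$ to its measure. Likewise, any disk $B_s(c)$ with the measure $2s\delta_c$ is a weighted disk.

Third, suppose that two weighted disks $(B_{s_i}(c_i),\mu_i)$, $i=1,2$, have intersecting closures. Set $s:=s_1+s_2$ and $c:=(s_1c_1+s_2c_2)/s$. From $|c_1-c_2|\leq s$ we get $|c-c_1|\leq s_2$ and $|c-c_2|\leq s_1$, so $B_s(c)$ contains both disks. With the measure $\mu_1+\mu_2$ it is a weighted disk, because
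\begin{align*}
\int|x-c|^2\,d(\mu_1+\mu_2)
\leq\frac23(s_1^3+s_2^3)+\frac{2s_1s_2}{s}|c_1-c_2|^2\leq\frac23s^3.
\end{align*}

By rectifiability and outer regularity of the length measure on $C^1$ curves, $A$ is covered up to an $\Ha$-null set by countably many $C^1$ arcs of total length at most $\Ha(A)+\varepsilon$. We take the corresponding weighted disks and enlarge each of them slightly, adding a total mass of at most $\varepsilon$. We cover the null set by further weighted disks of total diameter at most $\varepsilon$. By compactness, a finite subfamily of these open disks covers $A$. We choose it so large that the omitted arcs have total length at most $\varepsilon$. The sum $\mu$ of the measures of this subfamily has mass at most $\Ha(A)+3\varepsilon$, and
\begin{align}
\label{Dominate}
\Ha(A\cap Y)\leq\mu(Y)+\varepsilon\qquad\text{for all Borel sets }Y.
\end{align}
Applying \eqref{Dominate} to the complement of $Y$, we also get
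\begin{align}
\label{DominateReverse}
\mu(Y)\leq\Ha(A\cap Y)+4\varepsilon\qquad\text{for all Borel sets }Y.
\end{align}

We now merge disks until their closures are disjoint. This does not change $\mu$, and each final disk $B_s(c)$ carries the restriction of $\mu$ to its closure. On this closure, $\mu$ has mass $2s$, and the $\mu$-integral of $1-|x-c|^2/s^2$ is at least $\frac43s$. This integrand takes values in $[0,1]$. Therefore \eqref{Dominate}, and \eqref{DominateReverse} applied to its superlevel sets, give \eqref{CoveringEstimates} with errors $\varepsilon$ and $4\varepsilon$. Carrying out the construction with $\varepsilon/4$ in place of $\varepsilon$ proves the lemma.
\end{proof}

\section{Proof of the criterion for circles avoiding the jump set}
\label{SectionCircles}

The rescaling $u\mapsto r^{-1/2}u(x_0+r\,\cdot)$ preserves minimality. We may therefore assume that $B_r(x_0)=B_1$ and that \eqref{Setting} holds, with some $\rho<\rho_*$ in case i) and with $\rho=\frac35$ in case ii). We use the notation of Section~\ref{SectionCompetitors} and suppose for contradiction that $K_0\neq\emptyset$. By \eqref{GL} we then have $G\geq L>0$.

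\subsection{Comparison with rotations}

Define the even function
\begin{align*}
P(\vartheta):=\sum_{n\geq1}c_n(1-\cos n\vartheta)=G-\tfrac12\big(I(e^{i\vartheta}\id)+I(e^{-i\vartheta}\id)\big).
\end{align*}
Rotations change neither $W$ nor the length of $K_0$. Hence \eqref{Comparison} gives
\begin{align}
\label{Pbounds}
0\leq P\leq2G.
\end{align}
For $0<a<1$ we also introduce the average
\begin{align*}
\overline P(a):=\frac1\pi\int_{-a}^a\frac{P(2\arcsin x)}{\sqrt{a^2-x^2}}\,dx\geq0.
\end{align*}
The next lemma is Heinz's boundary Schwarz lemma for harmonic functions \cite{Heinz}, with a remainder term.

\begin{lemma}
\label{LemmaSchwarz}
We have
\begin{align*}
2\sum_{n\geq1}nc_n\geq\frac4\pi G+\int_0^{1/\sqrt3}\frac{\overline P(a)}{a^2}\,da.
\end{align*}
\end{lemma}

\begin{proof}
Let
\begin{align*}
k(\vartheta):=\frac{\cos\vartheta}{4\pi\sin^2(\vartheta/2)}=\frac{1}{4\pi\sin^2(\vartheta/2)}-\frac1{2\pi}.
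\end{align*}
The formula for the integral of the Fej\'er kernel gives $\int_{-\pi}^\pi(1-\cos n\vartheta)k\,d\vartheta=n-1$ for $n\geq1$. Therefore
\begin{align*}
\sum_{n\geq1}nc_n=G+\int_{-\pi}^\pi Pk\,d\vartheta.
\end{align*}
On $\{\frac\pi2<|\vartheta|<\pi\}$ the kernel is negative and has integral $\frac1\pi-\frac12$. By \eqref{Pbounds} and the substitution $x=\sin(\vartheta/2)$,
\begin{align*}
\sum_{n\geq1}nc_n\geq\frac2\pi G+\int_{-1/\sqrt2}^{1/\sqrt2}P(2\arcsin x)\,\frac{1-2x^2}{2\pi x^2\sqrt{1-x^2}}\,dx.
\end{align*}
Since $(1-2x^2)^2-(1-x^2)(1-3x^2)=x^4$, for $0<|x|<1/\sqrt3$ we have
\begin{align*}
\frac{1-2x^2}{x^2\sqrt{1-x^2}}\geq\frac{\sqrt{1-3x^2}}{x^2}=\int_{|x|}^{1/\sqrt3}\frac{da}{a^2\sqrt{a^2-x^2}}.
\end{align*}
The lemma follows from $P\geq0$ and Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremCircles} in case i)]
We drop the remainder in Lemma~\ref{LemmaSchwarz} and use \eqref{GL}--\eqref{Slope} to get
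\begin{align*}
\Big(\frac4\pi-1\Big)G\leq\sum_{n\geq1}2nq^ny_n\leq G\,\sup_{n\geq1}\frac{2nq^n}{1+q^n}.
\end{align*}
As $q<\frac14$, we have $2nq^n\leq4q^2\leq q$ for $n\geq2$, so the supremum equals $\frac{2q}{1+q}$. The condition $q<\rho_*^2$ is equivalent to $\frac{2q}{1+q}<\frac4\pi-1$. This contradicts $G>0$.
\end{proof}

\subsection{Comparison with M\"obius transformations}

To bound the remainder from below, we use the automorphisms
\begin{align*}
\phi_a(z):=\frac{z+a}{1+az},\qquad\phi_{a,\psi}(z):=e^{i\psi}\phi_a(e^{-i\psi}z),\qquad0<a<1,\quad 0\leq\psi<2\pi.
\end{align*}
After averaging in $\psi$, they act on $I$ like a mixture of rotations, but they shorten $K_0$. Let the real numbers $p_{jn}$ be defined by $\phi_a(z)^j=\sum_{n\geq0}p_{jn}z^n$, and set
\begin{align*}
\lambda_n(a):=\sum_{j\geq1}\frac nj\,q^jp_{jn}^2,
\qquad
M:=\int_{K_0}(1-|z|^2)\,d\Ha.
\end{align*}

\begin{lemma}
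\label{LemmaMoebius}
For all $0<a<1$ we have
\begin{align*}
2\overline P(a)\geq a^2M-\sum_{n\geq1}\big(\lambda_n(a)-q^n\big)y_n.
\end{align*}
\end{lemma}

\begin{proof}
We write $\langle\cdot\rangle$ for the average over $\psi\in[0,2\pi)$. By \eqref{gnphi},
\begin{align*}
g_j(\phi_{a,\psi})=\frac1j\sum_{n\geq1}ng_np_{jn}e^{i(j-n)\psi},
\end{align*}
and consequently
\begin{align}
\label{Averages}
\langle I(\phi_{a,\psi})\rangle=\sum_{n\geq1}c_np_{nn},
\qquad
\langle W(\phi_{a,\psi})\rangle=\sum_{n\geq1}\lambda_n(a)y_n.
\end{align}
For $|z|<1$ we have
\begin{align}
\label{AverageLength}
\langle|\phi_{a,\psi}'(z)|\rangle
=\Big\langle\frac{1-a^2}{|1+ae^{-i\psi}z|^2}\Big\rangle
=\frac{1-a^2}{1-a^2|z|^2}\leq1-a^2(1-|z|^2).
\end{align}

Next we derive a formula of Mehler-Dirichlet type for $p_{nn}$. Let $\omega(\psi):=\arg(1+ae^{i\psi})\in(-\frac\pi2,\frac\pi2)$. Then $e^{-i\psi}\phi_a(e^{i\psi})=e^{-2i\omega}$, so Cauchy's formula gives $p_{nn}=\langle\cos2n\omega\rangle$. By periodicity, $\langle\omega'\cos2n\omega\rangle=0$. Since $(1+ae^{i\psi})e^{-i\omega}$ is real, we have $\sin\omega=a\sin(\psi-\omega)$. The substitution $\sigma=\psi-\omega(\psi)$ thus yields
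\begin{align*}
p_{nn}=\big\langle(1-\omega')\cos2n\omega\big\rangle
&=\frac1{2\pi}\int_0^{2\pi}\cos\big(2n\arcsin(a\sin\sigma)\big)\,d\sigma
\\
&=\frac1\pi\int_{-a}^a\frac{\cos(2n\arcsin x)}{\sqrt{a^2-x^2}}\,dx.
\end{align*}
It follows that $\langle I(\phi_{a,\psi})\rangle=G-\overline P(a)$. We conclude by averaging \eqref{Comparison} and inserting \eqref{Averages} and \eqref{AverageLength}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremCircles} in case ii)]
Here $q=\frac9{25}$ and $M\geq\frac{13}{20}L$. Lemma~\ref{LemmaCoefficients} below provides constants $C_n$ with $\lambda_n(a)-q^n\leq C_na^2$ for $a\leq1/\sqrt3$. Combining this with \eqref{Slope} and Lemmas~\ref{LemmaSchwarz} and~\ref{LemmaMoebius}, and then using $L\leq G$, we obtain
\begin{align}
\label{Final}
\begin{split}
\sum_{n\geq1}\Big(2nq^n+\frac{C_n}{2\sqrt3}\Big)y_n
&\geq\frac4\pi G-L+\frac{M}{2\sqrt3}
\\
&\geq\Big(\frac4\pi-1+\frac{13}{40\sqrt3}\Big)G>0.46\,G.
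\end{split}
\end{align}
(The last bracket equals $0.4608\ldots$.) On the other hand, the values of $C_n$ give
\begin{align*}
(2n-0.46)q^n+\frac{C_n}{2\sqrt3}\leq
\begin{cases}
0.555-0.124&\text{for }n=1,\\
0.459&\text{for }n=2,\\
0.259+0.151&\text{for }n=3,\\
0.127+0.330&\text{for }n\geq4,
\end{cases}
\end{align*}
where in the last line we used that $(2n-0.46)q^n$ is decreasing in $n$. All four numbers are below $0.46$. By \eqref{Gy}, the left-hand side of \eqref{Final} is therefore at most $0.46\sum(1+q^n)y_n\leq0.46\,G$. This is a contradiction.
\end{proof}

\subsection{Estimates for the boundary correction}

It remains to bound the coefficients $\lambda_n(a)$.

\begin{lemma}
\label{LemmaCoefficients}
Let $q=\frac9{25}$ and $0<a\leq1/\sqrt3$. Then $\lambda_n(a)-q^n\leq C_na^2$, where
\begin{align*}
C_1=-0.432,\qquad C_2=0,\qquad C_3=0.52,\qquad C_n=1.143\quad\text{for }n\geq4.
\end{align*}
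\end{lemma}

\begin{proof}
We write $\lambda_n=\lambda_n(a)$ and set
\begin{align*}
t:=a^2\leq\frac13,\qquad\xi:=\frac{1-t}{1-qt}\in(0,1),\qquad\alpha:=\frac{a(1-q)}{1-qt},\qquad\beta:=q\xi^2.
\end{align*}
By definition, $\lambda_n/n$ is the coefficient of $z^n\zeta^n$ in $-\log(1-q\phi_a(z)\phi_a(\zeta))$. Multiplying out shows that
\begin{align*}
1-q\phi_a(z)\phi_a(\zeta)=(1-qt)\,\frac{(1+\alpha z)(1+\alpha\zeta)-\beta z\zeta}{(1+az)(1+a\zeta)}.
\end{align*}
Up to functions of a single variable, the negative logarithm of this expression equals $\sum_{j\geq1}\frac{\beta^j}{j}\big(\frac{z}{1+\alpha z}\big)^j\big(\frac{\zeta}{1+\alpha\zeta}\big)^j$. Hence
\begin{align}
\label{LambdaFormula}
\lambda_n=\sum_{j=1}^n\frac nj\binom{n-1}{j-1}^2\alpha^{2(n-j)}\beta^j\geq\beta^n.
\end{align}
The map $\phi_a^j$ covers $B_1$ exactly $j$ times, so the area formula gives $\sum_nnp_{jn}^2=j$. Therefore
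\begin{align}
\label{Trace}
\sum_{n\geq1}\lambda_n=\sum_{j\geq1}q^j.
\end{align}
We shall also use the bounds
\begin{align}
\label{Elementary}
1.2\,t\leq1-\xi^2\leq1.3\,t,\qquad\alpha^2\leq\Big(\frac8{11}\Big)^2t\leq0.53\,t.
\end{align}
The second follows from $1-qt\geq0.88$. For the first, note that $1-\xi^2=0.64\,t\,(2-1.36t)/(1-0.36t)^2$. The two inequalities thus reduce to
\begin{align*}
0.08-0.0064\,t-0.15552\,t^2\geq0,\qquad0.02-0.0656\,t+0.16848\,t^2\geq0.
\end{align*}
The former holds for $0\leq t\leq\frac13$, and the latter polynomial has negative discriminant.

For $n=1$, \eqref{LambdaFormula} and \eqref{Elementary} give $\lambda_1-q=-q(1-\xi^2)\leq-0.432\,t$.

For $n=2$, we insert $\alpha^2=(1-\xi)(1-q\xi)$ into $\lambda_2=\beta^2+2\alpha^2\beta$ and find
\begin{align*}
q^2-\lambda_2=q(1-\xi)\big[q(1+\xi+\xi^2+3\xi^3)-2\xi^2\big].
\end{align*}
The inequality of arithmetic and geometric means gives $1+\xi+\xi^2+3\xi^3\geq6\xi^2$. As $q\geq\frac13$, we conclude that $\lambda_2\leq q^2$.

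For $n=3$, we have $\lambda_3=\beta^3+6\alpha^2\beta^2+3\alpha^4\beta$. Since $\beta\leq q$ and $\alpha^2\leq0.18$,
\begin{align*}
\lambda_3-q^3\leq\alpha^2(6q^2+3q\alpha^2)\leq0.53\cdot0.972\,t\leq0.52\,t.
\end{align*}

For $n\geq4$, we use $\beta\leq q$, \eqref{LambdaFormula}, \eqref{Trace}, and \eqref{Elementary} to get
\begin{align*}
\lambda_n-q^n\leq\sum_{j\geq1}(\lambda_j-\beta^j)=\sum_{j\geq1}q^j(1-\xi^{2j})\leq\frac{q\,(1-\xi^2)}{(1-q)^2}\leq\frac{225}{256}\cdot1.3\,t\leq1.143\,t.
\end{align*}
This completes the proof.
\end{proof}

\end{document}
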